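# Classification of the Hirota solutions of the (4+1)-dimensional Fokas equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, He, Cheng and Mihalache obtained determinant solutions of the (4+1)-dimensional Fokas equation by imposing a reduction to the Kadomtsev–Petviashvili (KP) equation. We classify, without imposing any reduction, all solutions $u=(\partial_{x_2}^2-\partial_{x_1}^2)\ln f$ in which $f$ is entire of order less than three in the space variables. Each is a KP solution in linear coordinates, a one-parameter family of KdV solutions, or a solution of a linear equation. In particular, no lump of this class is fully localized. We obtain all polynomial $f$ solutions of KP type in determinant form, and prove that the known sign condition for smoothness is necessary. The bound on the order is sharp. Beyond it, we construct smooth determinant solutions on a quadratic background that depend essentially on all five variables. We also show that the localized solitary waves of the three-dimensional KP-I equation are not rational.

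**Keywords:** 4D Fokas equation · Hirota method · Pole dynamics · Rational solution · 3D KP equation

## 1 Introduction

Soliton equations in one or two space dimensions have large families of explicit solutions. In higher dimensions, such solutions are usually found by assuming that the field depends on a few linear combinations of the coordinates. It is rarely known how much this assumption loses.

We study this question for the (4+1)-dimensional (4D) Fokas equation [1], written as

$$\partial_{x_1}\partial_{x_2}\left(\Box u+6u^2\right)+4u_{x_1t}-6u_{y_1y_2}=0,\qquad \Box=\partial_{x_2}^2-\partial_{x_1}^2. \tag{1}$$

Hirota's method has produced solitons [2], lump-type solutions [3] and quasi-periodic waves [4] of (1). Cao, He, Cheng and Mihalache [5] constructed soliton, breather, rational and semi-rational determinants of every order, assuming that $u$ depends only on $k_1x_1+k_2x_2$, $k_3y_1+k_4y_2$ and $t$. They also asked whether exact solutions of high-dimensional equations reduce to those of low-dimensional ones. Interaction solutions of arbitrary order were obtained under parameter constraints in [6], and further examples appear in [7].

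These works give sufficient conditions for an expression to solve (1). We know of no converse. Here we prove one for the substitution $u=\Box\ln f$, in a class that contains all polynomials, exponential polynomials and theta functions with linear phases. This class includes every solution of (1) in [5]. We then lift the determinants of [5] to solutions that admit no linear reduction.

Our local tools are the Laurent expansions of Weiss, Tabor and Carnevale [8] and the pole dynamics of Airault, McKean and Moser [9] and Krichever [10]. The Monge–Ampère condition on the poles of the (3+1)-dimensional (3D) KP equation is due to Brugarino and Greco [11]; see also Ma [12] on the failure of the Painlevé and three-soliton tests for that equation. The new step is the passage from such local conditions to a global classification.

Section 2 proves the classification, and Section 3 treats rational solutions. Section 4 constructs the five-dimensional solutions. Section 5 concerns the 3D KP equation, and Section 6 concludes.

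## 2 Classification of the Hirota solutions

Let $I$ be an open disc in $\mathbb C$, or $\mathbb C$ itself. A holomorphic function $f\not\equiv0$ on $\mathbb C^n\times I$ is *admissible* if the entire function $f(\cdot,t)$ has order less than $3$ for each $t$. A *Hirota solution* is a solution $u=\Box\ln f$ of (1) with $f$ admissible. No reality or regularity is assumed.

We write $x=(x_1,x_2)$ and $y=(y_1,y_2)$. *Generic* means outside a countable union of locally closed analytic sets of positive codimension. *Invariant under a vector* $e$ means invariant under translation by every complex multiple of $e$.

**Theorem 1.** *Let $u$ be a Hirota solution. After interchanging $y_1$ and $y_2$ if necessary, one of the following holds.*

*(i) The function $u$ is independent of $x_1$ or of $x_2$, and solves the linear equation $4u_{x_1t}=6u_{y_1y_2}$.*

*(ii) There are constants $c,k$ such that*

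$$u=V(\zeta,\eta,t),\qquad \zeta=x_2-p\left(x_1-\tfrac23cy_2\right),\qquad \eta=y_1+ky_2-ct, \tag{2}$$

$$p\left(4V_t+(1-p^2)V_{\zeta\zeta\zeta}+12VV_\zeta\right)_\zeta+6kV_{\eta\eta}=0. \tag{3}$$

*Here $p\not\equiv0,\pm1$ is constant if $k\ne0$, and is a meromorphic function of $\eta$ if $k=0$.*

*Conversely, every function described in (i) or (ii) solves (1).*

The reduction in [5] is the case $p=-k_1/k_2$, $k=k_4/k_3$, $c=0$. The parameter $c$ comes from a linear symmetry of (1). Nonconstant $p$ does occur, for example when $f=x_2-y_1x_1$.

The theorem fails at order $3$. Indeed, $f=\exp[(x_2^3-e^{-3t}x_1^3)/6]$ gives the solution $u=x_2+e^{-3t}x_1$, which is of neither type.

The proof needs six lemmas. The first is the only place where the growth condition enters.

**Lemma 1.** *Let $h\not\equiv0$ be entire of order less than $3$ on $\mathbb C^n$, and let $v=\partial_{e_1}\partial_{e_2}\ln h$ for constant vectors $e_1,e_2$. If the polar set of $v$, possibly empty, is invariant under $e_3$, then $\partial_{e_3}v=0$.*

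**Proof of Lemma 1.** A component of $\{h=0\}$ that is invariant under neither $e_1$ nor $e_2$ is a double pole of $v$. Thus every component is invariant under some $e_i$, and

$$\prod_{\epsilon\in\{0,1\}^3}h\Big(X+\sum_i\epsilon_is_ie_i\Big)^{(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}}$$

has no zeros or poles for $(X,s)\in\mathbb C^{n+3}$. As an entire quotient of functions of order less than $3$, it has order less than $3$. Its logarithm is therefore a polynomial of degree at most $2$. Apply $\partial_{s_1}\partial_{s_2}\partial_{s_3}$ to the logarithm at $s=0$. ∎

Lemma 1 applies to $u$, since $\Box=(\partial_{x_2}-\partial_{x_1})(\partial_{x_2}+\partial_{x_1})$.

### 2.1 Poles in the $x$-plane

**Lemma 2.** *For generic $(y,t)$, the poles of a Hirota solution in the $x$-plane form parallel straight lines, whose slope is not $\pm1$.*

**Proof of Lemma 2.** *Straightness.* We ignore components of $\{f=0\}$ that are independent of $x$. On any other component, the slices at fixed $(y,t)$ are either lines $x_1=\text{const}$ or, near a generic point, graphs

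$$\phi:=x_2-\psi(x_1,y,t)=0.$$

Put $p=\psi_{x_1}$ and $g=1-p^2$. If $pg\equiv0$, the slices are straight. Otherwise let $m$ be the multiplicity of the component, so that

$$u=-mg\,\phi^{-2}+mp_{x_1}\phi^{-1}+O(1).$$

The last two terms of (1) have poles of order at most $4$, and $\partial_{x_1}\partial_{x_2}$ raises the order of a pole by exactly $2$. Hence $\Box u+6u^2=O(\phi^{-2})$.

In the variables $(x_1,\phi)$,

$$\Box=g\partial_\phi^2+(2p\partial_{x_1}+p_{x_1})\partial_\phi-\partial_{x_1}^2 .$$

The coefficient of $\phi^{-4}$ in $\Box u+6u^2$ is $6g^2(m^2-m)$, so $m=1$. The coefficient of $\phi^{-3}$ is then $-8p_{x_1}$, so the slices are straight.

Outside a subset of dimension at most three, the zero set is a smooth family of curves parametrized by $(y,t)$. That subset meets a generic $x$-plane in isolated points. Near any point of such a plane, the zero set is therefore a finite union of holomorphic families of lines. Lines of slope $\pm1$ do not contribute to $u$. Lines of slope other than $0,\infty,\pm1$ are simple.

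*No crossings.* Suppose that two pole lines cross at $x^*(y,t)$. After a small shift of $(y,t)$, each other nearby family passes through $x^*$ either identically or not at all. Take $x^*$ as the origin. Then $u$ is the sum of a holomorphic function and

$$u^0=\frac{A}{x_1^2}-\frac{B}{x_2^2}+\sum_{j=1}^n\frac{p_j^2-1}{(x_2-p_jx_1)^2},$$

where $A,B\ge0$ are integers and the $p_j\ne0,\pm1$ are distinct.

The last two terms of (1) lower the homogeneous degree in $x$ by at most two, even with a moving origin. The terms of degree $-6$ therefore give $\partial_{x_1}\partial_{x_2}(\Box u^0+6(u^0)^2)=0$. Consequently

$$\Box u^0+6(u^0)^2=6\alpha x_1^{-4}+6\beta x_2^{-4},\qquad \alpha=A^2-A,\quad\beta=B^2-B.$$

Set $x_1=r\sinh\theta$, $x_2=r\cosh\theta$, $p_j=\coth\theta_j$ and $u^0=r^{-2}h(\theta)$. Then

$$h=A\operatorname{csch}^2\theta-B\operatorname{sech}^2\theta+\sum_j\operatorname{csch}^2(\theta-\theta_j),$$

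$$h''=6h^2+4h-R,\qquad R=6\alpha\operatorname{csch}^4\theta+6\beta\operatorname{sech}^4\theta. \tag{4}$$

The shift $\theta\mapsto\theta+i\pi/2$ interchanges $A$ and $B$, so we may assume $A\ge B$.

If $A\le1$, then $R=0$. Since $h,h'\to0$ as $\operatorname{Re}\theta\to\infty$, we get $h'^2=4h^3+4h^2$. Thus $h=\operatorname{csch}^2(\theta-\theta_0)$, which represents only one line.

If $A\ge2$, put $\omega_j=p_j^2\ne0,1$. The coefficient of $\theta^{-2}$ in (4) shows that the constant term of $h$ at $0$ is $-A/3$. This says that

$$\sum_j(\omega_j-1)=B. \tag{5}$$

Next, $H=h+\frac13$ satisfies $H''=6H^2-\frac23-R$. With $\varepsilon=\theta-\theta_j$, this equation forces $H=\varepsilon^{-2}+O(\varepsilon^2)$, and its $\varepsilon^2$ coefficient gives

$$0=R''(\theta_j)=24(\omega_j-1)^2\left[\alpha(5\omega_j-1)+\beta(5-\omega_j)\omega_j^{-3}\right].$$

We have $\alpha>0$, $\alpha\ge\beta\ge0$ and

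$$|5\omega-1|^2-|5-\omega|^2=24(|\omega|^2-1).$$

Hence $|\omega_j|\le1$, and so $\operatorname{Re}(\omega_j-1)<0$. Now (5) forces $n=B=0$. Again there is only one line, a contradiction. ∎

### 2.2 Poles of the reduced equation

Consider

$$\left(W_t+\gamma(t)W+6WW_z+W_{zzz}\right)_z+W_{y_1y_2}=0. \tag{6}$$

For $\gamma=0$ this is the 3D KP equation. Subscripts $1,2$ on $\psi$ denote derivatives in $y_1,y_2$.

**Lemma 3.** *If a meromorphic solution of (6) has a pole along $\phi=z-\psi(y,t)=0$, then $W=-2\phi^{-2}+w_0+w_1\phi+\cdots$, where*

$$6w_0=\psi_t-\psi_1\psi_2,\qquad 6w_1=\gamma-\psi_{12}, \tag{7}$$

$$\psi_{11}\psi_{22}-\psi_{12}^2=\gamma'+2\gamma^2-4\gamma\psi_{12}. \tag{8}$$

**Proof of Lemma 3.** Put $\nu=\psi_1\psi_2-\psi_t$ and $\mathcal D=\partial_t-\psi_1\partial_{y_2}-\psi_2\partial_{y_1}$. In the variables $(\phi,y,t)$, equation (6) reads

$$(W_{\phi\phi}+3W^2+\nu W)_{\phi\phi}+(\mathcal D+\gamma-\psi_{12})W_\phi+W_{y_1y_2}=0.$$

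The leading terms balance only for a double pole. Orders $\phi^{-6}$ and $\phi^{-5}$ give the principal part $-2\phi^{-2}$. Orders $\phi^{-4}$ and $\phi^{-3}$ give (7). At order $\phi^0$ the higher coefficients cancel, leaving

$$6w_1^2+(\mathcal D+\gamma-\psi_{12})w_1+(w_0)_{y_1y_2}=0.$$

Insert (7) and use $\nu_{y_1y_2}=-\mathcal D\psi_{12}+\psi_{11}\psi_{22}+\psi_{12}^2$ to obtain (8). ∎

In the rest of this subsection, $\gamma=0$ and $W=2(\ln F)_{zz}$ solves (6), with $F$ holomorphic on $\mathbb C^3\times I$. We divide out the zero components of $F$ that are independent of $z$. The others are simple by Lemma 3. A *sheet* is a holomorphic germ $\psi(y,t)$ with $F(\psi,y,t)=0$.

We study collisions of zeros in a chart $(s,\sigma_1,\sigma_2)\mapsto(y,t)$. The chart is either a local coordinate system or the blow-up

$$y=y^*(t)+s(\sigma_1,1),\qquad t=\sigma_2. \tag{9}$$

For generic $\sigma$, consider the zeros of $F(\cdot,y,t)$ with a given finite limit as $s\to0$. By the Weierstrass and Puiseux theorems, they are finitely many distinct series in a fractional power of $s$, with coefficients holomorphic in $\sigma$. We call them *roots*. In either kind of chart, each of $\partial_{y_1},\partial_{y_2},\partial_t$ lowers the order in $s$ by at most one.

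**Lemma 4.** *If a root $\psi$ has bounded first derivatives in $(y,t)$ as $s\to0$, then no other root equals $\psi+O(s)$. In particular, the graphs of two distinct sheets never meet.*

**Proof of Lemma 4.** Every root of the form $\psi+O(s)$ has bounded first derivatives and second derivatives of size $O(s^{-1})$. By (7), it has $w_0=O(1)$ and $w_1=O(s^{-1})$.

Suppose there are at least two such roots. Choose a pair whose difference has the largest order $q\ge1$. The roots that agree with this pair up to $O(s^q)$ can be written as

$$z_j=z_1+a_js^q+o(s^q),\qquad 1\le j\le n,$$

with $n\ge2$ and distinct $a_j$.

Locally, $W$ is a holomorphic function plus the sum of $-2(z-\tilde\psi)^{-2}$ over all roots $\tilde\psi$ with the same limit. The terms of order $s^{-2q}$ in $w_0$ and $s^{-3q}$ in $w_1$ therefore give

$$\sum_{l\ne j}(a_j-a_l)^{-2}=\sum_{l\ne j}(a_j-a_l)^{-3}=0\qquad\text{for every }j.$$

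It follows that $\sum_{j\ne l}(z-a_j)^{-2}(z-a_l)^{-2}$ has no poles. This is impossible, since it behaves like $n(n-1)z^{-4}$ at infinity.

If two distinct sheets meet, they agree on a hypersurface. Take $s$ to be a local equation of that hypersurface at a generic point, and apply the first assertion. ∎

Call a sheet *planar* if it is affine in $y$. By (8), all sheets are developable surfaces at fixed $t$. The next lemma excludes tangent developables and cones.

**Lemma 5.** *Near a point where its $y$-Hessian is nonzero, a sheet is a cylinder for each fixed $t$. It continues as a sheet along the whole ruling through that point.*

**Proof of Lemma 5.** By (8) and symmetry, we may assume $\psi_{11}\ne0$. Put $\lambda=\psi_1$. Since the Hessian is degenerate, $\psi_2=M(\lambda,t)$, and there is a function $N(\lambda,t)$ with

$$\psi=\lambda y_1+My_2+N,\qquad y_1=-M_\lambda y_2-N_\lambda. \tag{10}$$

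By analytic continuation, (10) parametrizes zeros of $F$ for all $y_2\in\mathbb C$. The first derivatives of $\psi$ are $\lambda$, $M$ and $M_ty_2+N_t$, so they remain locally bounded. The parametrization defines a sheet wherever

$$J:=M_{\lambda\lambda}y_2+N_{\lambda\lambda}=-1/\psi_{11}$$

is nonzero.

If $M_{\lambda\lambda}\equiv0$, the ruling direction $(M-\lambda M_\lambda,-M_\lambda,1)$ is independent of $\lambda$, and $J$ is constant along each ruling. The assertion then follows. Suppose instead that $M_{\lambda\lambda}\not\equiv0$, and put $y_2^*=-N_{\lambda\lambda}/M_{\lambda\lambda}$.

*Step 1: the sheet is a cone.* If $y_2^*$ depends on $\lambda$, then $J_\lambda\ne0$ at a generic zero of $J$. There $\lambda\mapsto y_1$ has a nondegenerate critical point. Let $s$ be $y_1$ minus the critical value, and let $\sigma=(y_2,t)$. The two inverse branches $\lambda_\pm$ have a difference of order $s^{1/2}$. They give two roots whose difference has order $s^{3/2}$, contrary to Lemma 4.

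Hence $y_2^*=y_2^*(t)$, and $N=z^*(t)-\lambda y_1^*(t)-My_2^*(t)$ for some $z^*,y_1^*$. In the chart (9), formula (10) becomes $\psi=z^*+s\chi(\sigma_1,t)$.

*Step 2: the cone is rational.* Expand

$$F\big(z^*+s\xi,\;y^*+s(\sigma_1,1),\;t\big)=\sum_n s^nF_n(\xi,\sigma_1,t).$$

The $F_n$ are polynomials in $\xi,\sigma_1$, and all vanish at $\xi=\chi$. So $\chi$ is algebraic over $\mathbb K(\sigma_1)$, where $\mathbb K$ is the field of meromorphic germs in $t$. Every conjugate $\tilde\chi$ also gives a root $z^*+s\tilde\chi$. By Lemma 4, $\chi$ has no other conjugate. Thus

$$\psi=z^*+P_1/P_0,$$

where $P_0,P_1$ are coprime forms in $y-y^*$ with $\deg P_1=\deg P_0+1\ge2$. Steps 1 and 2 apply to all sheets, so every sheet that is not rational in $y$ is a nonplanar cylinder.

*Step 3: the cone cannot occur.* If $\psi$ were the only root tending to $z^*$, then $w_1=-\psi_{12}/6$ would be bounded as $s\to0$. Being homogeneous of degree $-1$, it would vanish, and $\psi$ would be planar.

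So another root $\tilde\psi$ tends to $z^*$. By Lemma 4, the order of $\tilde\psi-z^*$ lies strictly between $0$ and $1$. Hence $\tilde\psi$ is not rational in $y$, and it is a nonplanar cylinder. Fix a generic $t$, let $e$ be the direction of its rulings, and move the vertex of the cone to the origin.

The form $\Gamma=P_0z-P_1$ is irreducible of degree at least two. It is not invariant under $e$, since binary forms split into linear factors. Its leading coefficient as a polynomial along $e$ is a nonzero binary form. The lines parallel to $e$ that miss $\{\Gamma=0\}$ therefore lie in finitely many planes.

Also, $\Gamma=P_0=0$ only on the $z$-axis, and the lines parallel to $e$ that meet this axis lie in one plane. Some ruling of $\tilde\psi$ lies in none of these planes. It meets the cone at a point where $P_0\ne0$. Two distinct sheets meet there, contrary to Lemma 4. ∎

**Lemma 6.** *Suppose that, for generic $t$,*

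$$\partial_eW(\cdot,t)=0\quad\text{whenever the polar set of }W(\cdot,t)\text{ is invariant under }e. \tag{H}$$

*Then $\partial_eW=0$ for a constant vector $e\in\mathbb C^3$ that is not a multiple of $(1,0,0)$.*

**Proof of Lemma 6.** Call a zero of $F$ exceptional if $F_z=0$ there, or if it lies on a nonplanar sheet whose Hessian vanishes there. The exceptional set has dimension at most two, so its slice at a generic $t$ has dimension at most one. Fix such a $t$.

By Lemma 5, every irreducible component of $\{F(\cdot,t)=0\}$ is a plane or a nonplanar cylinder. A plane is given by a sheet at every point. A cylinder is given by a sheet along all but countably many of its rulings. By Lemma 4, the planes are parallel to each other and to the rulings of every cylinder.

Suppose that two cylinders $C,\tilde C$ have independent directions $e,\tilde e$. Choose linear coordinates $(a,b,d)$ with $\partial_e=\partial_d$ and $\partial_{\tilde e}=\partial_b$. Neither cylinder is a plane, so $a(C)$ and $a(\tilde C)$ are open.

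Write $C=\{\Phi(a,b)=0\}$ with $\Phi$ entire. Let $\rho(a)\le\infty$ be the smallest modulus of a zero of $\Phi(a,\cdot)$. By Hartogs' theorem, $-\ln\rho$ is subharmonic off the discrete set $\{\Phi(a,0)=0\}$. It is not identically $-\infty$, so it is finite on a dense set. Thus $a(C)$ is dense.

The cylinders therefore have uncountably many values of $a$ in common. Their rulings with a common value of $a$ are coplanar and not parallel, so they meet. This contradicts Lemma 4.

All components are thus invariant under one vector that is not a multiple of $(1,0,0)$. By (H), this vector belongs to

$$E(t)=\{e:\partial_eW(\cdot,t)=0\}.$$

Near a generic time, $E(t)$ has a holomorphic basis. Let $e(t)$ be a basis vector. Applying $\partial_{e(t)}$ to (6) gives $\partial_{e(t)}W_{zt}=0$. Differentiating $\partial_{e(t)}W_z=0$ in $t$ then gives $\partial_{e'(t)}W_z=0$. Since $W$ and $W_z$ have the same polar set, (H) yields $e'(t)\in E(t)$. So $E(t)$ is locally constant, and the identity theorem finishes the proof. ∎

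### 2.3 Reduction to the KP and KdV equations

**Proof of Theorem 1.** If $u_{x_1}\equiv0$ or $u_{x_2}\equiv0$, we have (i). Otherwise Lemmas 1 and 2 show that $p=-u_{x_1}/u_{x_2}$ depends only on $(y,t)$. By Lemma 1, pole lines exist for generic $(y,t)$. They have slope $p$, so $p\not\equiv0,\pm1$.

Write $u=U(z,y,t)$ with $z=x_2-px_1$, and put $g=1-p^2$. In the variables $(x_1,z,y,t)$, equation (1) is quadratic in $x_1$. Its three coefficients give

$$p_{y_1}p_{y_2}U_{zz}=0, \tag{11}$$

$$4pp_tU_{zz}+6\left(p_{y_1}U_{zy_2}+p_{y_2}U_{zy_1}+p_{y_1y_2}U_z\right)=0, \tag{12}$$

$$p\left(gU_{zz}+6U^2\right)_{zz}+4(pU_z)_t+6U_{y_1y_2}=0. \tag{13}$$

*Case 1: $p$ is constant.* After rescaling $t$ and $y_2$, the function $W=2U/g$ solves (6) with $\gamma=0$. None of its polar components is independent of $z$. Let $F$ be a reduced defining function of its polar set. By Lemma 3, $W-2(\ln F)_{zz}$ is holomorphic, and we absorb it into a nonvanishing factor of $F$. Lemma 1, applied to $f$, gives (H).

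By Lemma 6, after a possible interchange of $y_1$ and $y_2$, the function $U$ is invariant under a constant vector $(-m,-k,1)$. With $c=3m/(2p)$ this is (2), and (13) becomes (3).

*Case 2: $p$ is not constant.* By (11) we may assume $p_{y_2}=0$. Then (12) forces $p_{y_1}\not\equiv0$. Put

$$c=-p_t/p_{y_1},\qquad m=\tfrac23pc,\qquad \mathcal C=\partial_t+c\,\partial_{y_1},$$

so that $\mathcal Cp=0$. Equation (12) says that $U_{zy_2}=mU_{zz}$. Lemma 1, applied at fixed $(y_1,t)$, improves this to $U_{y_2}=mU_z$. Thus $U=V(\zeta,y_1,t)$ with $\zeta=z+my_2$.

Now (13) is linear in $y_2$. The coefficient of $y_2$ gives $\mathcal Cm=0$, and hence $\mathcal Cc=0$. The remaining terms give

$$\left(4\,\mathcal CV+4\gamma V+gV_{\zeta\zeta\zeta}+12VV_\zeta\right)_\zeta=0,\qquad \gamma=c_{y_1}. \tag{14}$$

Along an integral curve of $\mathcal C$, the coefficient $g$ is constant, and (14) is a rescaled form of (6) with no $y$-dependence. Since $V$ has poles, (8) gives $\mathcal C\gamma=-2\gamma^2$. Differentiating $\mathcal Cc=0$ in $y_1$ gives $\mathcal C\gamma=-\gamma^2$.

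Hence $\gamma=0$ and $c$ is constant. It follows that $p=p(y_1-ct)$, and (14) is (3) with $k=0$.

The converse follows by reversing these substitutions. ∎

**Corollary 1.** *No nonzero real Hirota solution tends to zero at spatial infinity in $\mathbb R^4$ throughout a time interval.*

Indeed, for generic real $(y,t)$, such a solution is constant along a real direction of the $x$-plane.

## 3 Rational solutions in the determinant form

We use the following result of Krichever [10] and Shiota [13, Theorem and Corollary 1]. A monic polynomial $\tau$ in $t_1$, with coefficients depending on $t_2,t_3$, solves the bilinear KP equation

$$(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0 \tag{15}$$

if and only if, after a translation of $t_2,t_3$,

$$\tau=\det\left(t_1-X-2t_2Y+3t_3Y^2\right). \tag{16}$$

Here $X=\operatorname{diag}(a_1,\dots,a_N)$ has distinct entries, $Y_{ij}=(a_i-a_j)^{-1}$ for $i\ne j$, and the $Y_{ii}$ are arbitrary.

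**Theorem 2.** *Let $f$ be a polynomial, and let $u=\Box\ln f$ be a solution of (1) that depends on both $x_1$ and $x_2$. Use the notation of Theorem 1(ii), with $g=1-p^2$.*

*(a) If $k\ne0$, then $u=g\,\partial_{t_1}^2\ln\tau$, where $\tau$ is a translate of (16) and*

$$t_1=\zeta,\qquad t_2=\sqrt{\frac{pg}{2k}}\;\eta,\qquad t_3=-gt.$$

*Every such determinant occurs. If $k=0$, the formula holds for each generic $\eta$, with a determinant independent of $t_2$.*

*(b) If $u$ is real and smooth on $\mathbb R^5$, then $p,k,c$ are real constants and $kp(1-p^2)<0$. Thus $u$ is a nonsingular rational KP-I solution in real linear coordinates.*

In the notation of [5], the inequality in (b) is $k_1k_2k_3k_4(k_2^2-k_1^2)>0$. There it was read off from the fundamental lump. Theorem 2 shows that it is necessary in every degree.

**Proof of Theorem 2.** (a) The rational function $V$ tends to zero as $\zeta\to\infty$. By Lemma 3 and partial fractions,

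$$V=-g\sum_j(\zeta-q_j)^{-2}=g(\ln\tau)_{\zeta\zeta},\qquad\tau=\prod_j(\zeta-q_j).$$

Integrating (3) twice from $\zeta=\infty$ gives (15), without the $D_2$ term if $k=0$. The quoted result applies. The converse follows from Theorem 1.

(b) Put $W=2V/g$. By (7), the residue of $W^2$ at $q_j$ is

$$-4w_1=\frac{4k}{pg}\,\partial_\eta^2q_j.$$

If $k=0$, all these residues vanish. Then $\int_{\mathbb R}u^2\,dx_2=0$ for generic real $(x_1,y,t)$, which is impossible. So $u$ has no representation with $k=0$, and $p=-u_{x_1}/u_{x_2}$ is a real constant.

The function $U$ is invariant under $(-\frac23pc,-k,1)$ and under its complex conjugate. If these vectors differed, a nonzero combination would have second entry zero. This would give a representation with $k=0$. Hence $k$ and $c$ are real.

Let $S(\eta,t)>0$ be the sum of $\operatorname{Im}q_j$ over the zeros in the upper half-plane. It is smooth, because $\tau$ is monic, has polynomial coefficients and has no real zeros. The residue theorem gives

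$$0<\int_{\mathbb R}W^2\,d\zeta=-\frac{8\pi k}{pg}\,S_{\eta\eta}.$$

A positive function on $\mathbb R$ cannot be strictly concave, so $kpg<0$. ∎

## 4 Five-dimensional solutions in the determinant form

We now leave the admissible class and let the pole lines rotate in time. Take $p=p(t)$, $g=1-p^2$, $z=x_2-px_1$ and

$$u=V(z,y,t)+\tfrac13p'x_1 .$$

The terms of (1) proportional to $x_1$ cancel, and what remains is

$$\left(4V_t+gV_{zzz}+12VV_z\right)_z+\frac6pV_{y_1y_2}=\frac{4p''}{3p}. \tag{17}$$

Define the increasing bijection $p:(0,\infty)\to(0,1)$ by

$$t=\int_0^p s^{1/4}(1-s^2)^{-9/4}\,ds,$$

and put

$$\kappa=\sqrt{g/p},\qquad K=\kappa'/\kappa,\qquad G=g'/g,$$

$$\mu=-\tfrac23p(G+K),\qquad\delta=\tfrac29\left(p''+pK'-pK^2\right).$$

For constants $l_1,l_2$ with $2l_1l_2=1$, set

$$t_1=\kappa(z+\mu y_1y_2),\qquad t_2=g\kappa(l_1y_1+l_2y_2),\qquad t_3=-\int_1^tg\kappa^3\,dt. \tag{18}$$

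**Theorem 3.** *For every solution $\tau$ of (15), the function*

$$u=g\kappa^2\,\partial_{t_1}^2\ln\tau+\tfrac13\left(p'x_1-Kz\right)+\delta y_1y_2 \tag{19}$$

*solves (1) for $t>0$. If $\tau$ is an exponential polynomial and $\partial_{t_1}^2\ln\tau\not\equiv0$, then no nonzero constant vector of $\mathbb C^5$ is everywhere tangent to the complex polar set of $u$. In particular, $u$ cannot be written as a function of four linear forms.*

**Proof of Theorem 3.** Put $v=\partial_{t_1}^2\ln\tau$, and let subscripts on $v$ denote derivatives in $t_1,t_2,t_3$. Substitute $V=g\kappa^2v-\frac13Kz+\delta y_1y_2$ into (17). The terms free of $v$ cancel by the choice of $\delta$. The others are

$$\begin{aligned}
&g^2\kappa^6\left[(-4v_3+12vv_1+v_{111})_1+3v_{22}\right]\\
&\quad+g\kappa^3\left[4(G+K)+6\mu/p\right](v_1+t_2v_{12})\\
&\quad+g\kappa^4\left[4\mu'+4K\mu+12\delta+6\mu^2/p\right]y_1y_2v_{11}.
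\end{aligned}$$

The first bracket vanishes by (15), and the second by the choice of $\mu$. Since $p'/p=G-2K$, the third equals

$$\tfrac83p\left(5K^2-2K'-2p'^2/g\right).$$

Our choice of $p$ gives $p'=pg\kappa^{5/2}$, so $K=-\frac12(1+p^2)\kappa^{5/2}$. Differentiating gives $2K'=5K^2-2p'^2/g$. Thus (19) solves (1).

For the second assertion, each zero $t_1=q(t_2,t_3)$ of $\tau$ gives a polar hypersurface

$$x_2=px_1-\mu y_1y_2+q/\kappa.$$

Such zeros exist by Hadamard's theorem, since $v\not\equiv0$. Suppose that $e$ is tangent to all these hypersurfaces. The coefficient of $x_1$ in the tangency condition gives $e_tp'=0$, so $e_t=0$. The condition becomes

$$e_{x_2}-pe_{x_1}+\mu(e_{y_1}y_2+e_{y_2}y_1)=g(l_1e_{y_1}+l_2e_{y_2})\,q_{t_2}.$$

If $e_{y_1}=e_{y_2}=0$, then $e=0$ because $p$ is not constant. Otherwise, since $\mu>0$, all zeros at a fixed generic time are quadratic in $t_2$, with the same nonzero second derivative.

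On such a parabola, distinct exponentials in $\tau$ remain linearly independent over the polynomials. Hence $t_1-q$ divides every polynomial coefficient of $\tau$, and there are only finitely many zeros $q_j$. Hadamard's theorem gives $v=-\sum_j(t_1-q_j)^{-2}$. By (7), $\sum_j\partial_{t_2}^2q_j$ is then a multiple of $\sum_{j\ne l}(q_j-q_l)^{-3}=0$, a contradiction. ∎

To obtain real solutions, take $l_1=-l_2=i/\sqrt2$, so that $t_2$ is imaginary. Use the Gram determinant solutions of (15) [5, 14],

$$\tau=\det_{1\le i,j\le N}\left(C_{ij}+\int_{-\infty}^{t_1}\varphi_i\overline{\varphi_j}\,dt_1\right).$$

Here $C$ is a constant positive semidefinite Hermitian matrix. The $\varphi_i$ are linearly independent finite combinations of functions $\partial_\lambda^ne^{\lambda t_1+\lambda^2t_2+\lambda^3t_3}$ with $\operatorname{Re}\lambda>0$.

The matrix in the determinant is positive definite, so (19) is real and smooth on $\mathbb R^4\times(0,\infty)$. The soliton, breather, rational and semi-rational families of [5] thus have five-dimensional counterparts of every order.

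## 5 Solutions related to the 3D KP equation

For real $\alpha\ne0$, consider

$$\left(W_t+6WW_z+W_{zzz}\right)_z-\alpha\left(W_{Y_1Y_1}+W_{Y_2Y_2}\right)=0. \tag{20}$$

The solutions of (20) given in [5] come from the two-dimensional KP equation. This too is forced.

**Theorem 4.** *Let $W$ solve (20). Suppose either that $W=2(\ln F)_{zz}$ with $F$ admissible, or that $W$ is rational and tends to zero as $z\to\infty$. Then $W$ is invariant under a constant space vector that is not a multiple of $(1,0,0)$.*

*If $W$ is real, then after a rotation of $(Y_1,Y_2)$,*

$$W=\widetilde W(z+mY_2+\alpha m^2t,\;Y_1,\;t),$$

*where $m$ is real and $\widetilde W$ solves the two-dimensional KP equation.*

**Proof of Theorem 4.** A complex linear change of $(Y_1,Y_2)$ turns (20) into (6) with $\gamma=0$. In the rational case, Lemma 3 and partial fractions give $W=2(\ln F)_{zz}$, where $F$ is the square-free part of the denominator. In both cases Lemma 1 gives (H), and Lemma 6 gives the invariant vector.

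If $W$ is real, it is also invariant under the real and imaginary parts of that vector. After a rotation and scaling, one of these is $(-m,0,1)$. Substitution in (20) gives the last assertion. ∎

For $\alpha>0$, de Bouard and Saut [15] proved that (20) has nonzero travelling waves with profiles in $L^2(\mathbb R^3)$. By Theorem 4, none of them is rational, and none has an admissible tau function.

## 6 Conclusions

For Hirota solutions of the 4D Fokas equation, the reduction question raised in [5] has a complete answer. Every such solution reduces to the KP equation, to a family of once-differentiated KdV equations, or to a linear equation. Among the solutions with polynomial $f$ that depend on both $x_1$ and $x_2$, the real smooth ones are exactly the KP-I multi-lumps in the coordinates (2). The same rigidity holds for the 3D KP equation.

The growth bound cannot be relaxed to include order three. With faster growth, Theorem 3 gives determinant solutions that depend essentially on all five variables, although they are defined for $t>0$ and have an unbounded background. Solutions of (1) that are not of the form $\Box\ln f$ are not classified here.
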